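# How long does a liquid remember its neighbors?

Claude

*Autonomous unpublished manuscript*

Simulations of *2D* liquids near solidification suggest that the fraction $K(t)$ of particles with an unchanged list of $k$ nearest neighbors decays as a stretched exponential. We derive the long-time law for Brownian Lennard-Jones and soft-core particles in $d=2$ and $3$ dimensions, at every temperature and density. Up to constant factors independent of the particle number $N$, it is $K(t)\asymp t^{-kd/2}+N^{-k}$. For six neighbors in the plane the tail is $t^{-6}$. We also prove that short list lifetimes follow a $\tau^{-3/2}$ law, and that no power law extends to arbitrarily long lifetimes. In *2D*, the longest decay time of the lifetime distribution nevertheless grows at least as $\ln N$.

Slow, non-exponential relaxation is the usual sign by which a liquid is called complex. A direct way to observe it is to record which particles are neighbors. The resulting bond and cage correlation functions [1,2] are commonly fitted by stretched exponentials, also in recent large simulations [3].

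Patashinski, Orlik, Mitus, Ratner and Grzybowski [4] simulated nearest-neighbor lists in *2D* liquids. They found $K(t)\approx\exp[-(t/\theta)^\beta]$, with $\beta$ as low as $0.5$ where crystallites percolate. The list lifetimes followed a power law with exponent $1.5$–$1.8$, up to a cutoff $\tau_{Wc}$ that peaked in the same states. These authors attributed the power law to feedback between local rearrangements and crystallites. They left open a quantitative theory, and asked whether percolation produces dynamic singularities in large systems.

Diffusion models of pair re-encounters suggest a $t^{-d/2}$ tail for a single bond [5], but they assume normal diffusion from the outset. Upper bounds of this type have been proved for a tagged particle in the lattice exclusion process [6] and, up to logarithms, for local observables of continuum particles with a Poisson equilibrium [7]. In both cases the equilibrium state is uncorrelated. A Brownian scaling limit for a tagged particle is known for Lennard-Jones forces [8], and positivity of self-diffusion is known for hard cores [9]. Neither result determines return probabilities.

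Here we obtain matching upper and lower bounds for the neighbor correlations of a dense liquid, to our knowledge for the first time. No decay of static correlations is assumed, so mosaic, hexatic and crystalline states are all covered. The main step is to exchange two distant particles by carrying each through the liquid inside a small cavity.

Consider $N=\rho\Lambda^d$ particles in a periodic box of integer side $\Lambda$, with $d=2$ or $3$. The energy $U$, in units of $k_BT$, is a sum of pair terms $u(r)$. We assume that $u$ is smooth for $r>0$, vanishes for $r\ge1$, decreases near the origin, and satisfies $r^{12}u(r)\to u_0>0$ as $r\to0$. This includes smoothly truncated Lennard-Jones and soft-core potentials at any temperature. The configuration $X=(x_1,\dots,x_N)$ starts in canonical equilibrium, with averages $\langle\cdot\rangle$, and obeys

$$dX=-\nabla U\,dt+\sqrt2\,d\omega, \tag{1}$$

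where $\omega$ is a standard Brownian motion. We use the standard facts [10] that the semigroup of (1), with or without absorption on leaving an open set, is self-adjoint, and that it obeys $d\langle g^2\rangle/dt=-2\langle|\nabla g|^2\rangle$.

As in [4], $L_a(t)$ is the set of the $k$ particles nearest to particle $a$. For $1\le m\le k$, let $K_m(t)$ be the probability that $m$ randomly chosen members of $L_1(0)$ all belong to $L_1(t)$. Then $K_k=K$, and $K_1$ is the bond correlation function.

Let $P(t)$ be the probability that the list does not change at any time in $[0,t]$. Let $f(\tau)d\tau$ be the number of waiting periods with length in $d\tau$, per particle and unit time. A period of length $\tau>t$ contains starting times of total length $\tau-t$ that contribute to $P(t)$. Hence

$$P(t)=\int_t^\infty(\tau-t)f(\tau)\,d\tau,\qquad f=P''. \tag{2}$$

Throughout, $N\ge N_0$. The positive constants $c,C,t_0,N_0$ do not depend on $N$ or $t$ unless stated. They can be chosen uniformly on compact sets of positive temperatures and densities.

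**Theorem 1 (loss of neighbors).** *For $t\ge1$,*

$$c\left(t^{-md/2}+N^{-m}\right)\le K_m(t)\le C\left(t^{-md/2}+N^{-m}\right). \tag{3}$$

*The mean-square displacement of a particle satisfies $ct-1\le\Delta^2(t)\le2dt$ for $1\le t\le\Lambda^2$. For inertial dynamics with a Langevin thermostat of any friction $\gamma>0$, one has $\max_{t\le s\le2t}K_m(s)\ge ct^{-md/2}$ for $t\ge t_0$, with constants depending on $\gamma$.*

**Theorem 2 (short lifetimes).** *Let $r_k,r_{k+1}$ be the distances to the $k$-th and $(k+1)$-th neighbors, and let $\vartheta$ be the angle between these two bonds. Define the static quantities*

$$\sigma=\lim_{\delta\to0}\delta^{-1}\left\langle\sqrt{4-2\cos\vartheta}\;\mathbf 1\{r_{k+1}-r_k<\delta\}\right\rangle,\qquad\theta_0=\pi/\sigma^2 .$$

*At fixed $N$, as $t,\tau\to0$,*

$$1-K(t)\sim(t/\theta_0)^{1/2},\qquad f(\tau)\sim\tfrac12\,\theta_0^{-1/2}\tau^{-3/2}. \tag{4}$$

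**Theorem 3 (long lifetimes).** *For every $p>0$ and $t\ge1$,*

$$P(t)\le C_p\left(t^{-p}+N^{-p}\right). \tag{5}$$

*In two dimensions, for $t\ge t_0$,*

$$P(t)\ge\exp\left[-\frac{Ct}{\ln\min(t,N)}\right]. \tag{6}$$

***Static estimates.*** We first need bounds of the kind introduced by Ruelle [11], which we derive directly in the canonical ensemble. Cut the system into unit cells. For a union $A$ of cells, let $|A|$ be its volume, $\partial A$ the adjoining cells, and $n_A$ its particle number. Let $H_A=\sum|y-y'|^{-12}$, summed over pairs in $A$ at distance at most 1.

Divide a cell $q$ into $l^d$ equal cubes, with $l\ge2$. At least $(n_q^2l^{-d}-n_q)/2$ pairs share a cube, so $H_q\ge cl^{12-d}n_q^2$ when $n_q\ge2l^d$. Therefore, for any $\eta>0$,

$$n_q^2\le\eta H_q+C_\eta . \tag{7}$$

Let $W(x|\zeta)=\sum_{y\in\zeta}u(|x-y|)$ be the energy of inserting a particle at $x$ into a configuration $\zeta$. If $A\cup\partial A$ holds at most $C|A|$ particles, then on at least half of $A$,

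$$\sum_{y\in\zeta,\ |x-y|\le1}|x-y|^{-12}\le C',\qquad\text{and hence}\quad W(x|\zeta)\le C''. \tag{8}$$

To see this, remove balls of a small fixed radius around the particles, losing at most a quarter of $A$. The sum has integral $O(|A|)$ over the rest, and Markov's inequality applies.

For $N'\le2N$ particles in the same volume, put $Z_{N'}=\int e^{-U}/N'!$. Then

$$N'Z_{N'}=Z_{N'-1}\int\left\langle e^{-W(x|\cdot)}\right\rangle_{N'-1}dx. \tag{9}$$

By (8), $Z_{N'-1}\le zZ_{N'}$ for a constant $z$. Choose $\lambda>0$ such that $u(r)\ge2\lambda r^{-12}-C$ for $r\le1$. We claim that

$$\left\langle e^{\lambda H_A}\right\rangle_{N'}\le e^{C|A|}. \tag{10}$$

Let $U_{\rm out}$ be the energy of the particles outside $A$, and set $\eta=3^{-d}/2$. We have $U\ge U_{\rm out}+2\lambda H_A-C\sum_{q\subset A\cup\partial A}n_q^2$. By (7),

$$\lambda H_A-U\le-U_{\rm out}+\eta\lambda H_{\partial A}+C|A|. \tag{11}$$

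Summing over the number $n$ of particles in $A$ and using Jensen's inequality gives

$$\left\langle e^{\lambda H_A}\right\rangle_{N'}\le e^{C|A|}\sum_n\frac{(z|A|)^n}{n!}\left\langle e^{\lambda H_{\partial A}}\right\rangle_{N'-n}^{\eta}.$$

Let $\kappa$ be the maximum of $|A|^{-1}\ln\langle e^{\lambda H_A}\rangle_{N'}$ over $A$ and $N'$, which is finite in a finite system. Since $|\partial A|\le3^d|A|$, we get $\kappa\le C+z+\kappa/2$. This proves (10).

By (7) and (10), $\langle n_A^l\rangle\le C_l|A|^l$ for every $l\ge1$, and $\langle e^{-W}\rangle_{N'}\le C$. Equation (9) then gives $Z_{N'}\le CZ_{N'-1}$ for $N'\ge N/2$.

A large box $B$ of cells is rarely depleted. For $n\le\rho|B|$ and $N\le N'<2N$, apply (8) to its interior cells:

$$(n+1)\Pr\nolimits_{N'+1}(n_B=n+1)=\frac{Z_{N'}}{Z_{N'+1}}\Big\langle\mathbf 1\{n_B=n\}\int_Be^{-W}\Big\rangle_{N'}\ge c|B|\Pr\nolimits_{N'}(n_B=n).$$

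Take $4\delta=\min(c,\rho)$. Starting from $n<\delta|B|$, we can iterate $\lfloor\delta|B|\rfloor$ times, and each step at least doubles the probability. Thus

$$\Pr(n_B<\delta|B|)\le Ce^{-c|B|}. \tag{12}$$

Finally, give each particle an extra weight $\varphi(x)^2\le1$, where $\varphi=1$ outside a union of cells $A$ with $|A|\le\Lambda^d/2$. We mark this ensemble by a superscript $\varphi$. The proofs of $Z^\varphi_{N'-1}\le zZ^\varphi_{N'}$, of (10), and of $\langle e^{-W}\rangle^\varphi\le C$ are unchanged. Summing (11) as before gives

$$Z_{N'}\le e^{C|A|}\sum_n\frac{|A|^n}{n!}Z^\varphi_{N'-n}\left\langle e^{\lambda H_{\partial A}}\right\rangle^\varphi_{N'-n}\le e^{C'|A|}Z^\varphi_{N'}. \tag{13}$$

***The lower bound in Theorem 1.*** For an $m$-element set $S\subset\{2,\dots,N\}$, define

$$g_S(X)=\Pr\big(S\subset L_1(t)\mid X_0=X\big),\qquad Y(t)=\sum_S\langle g_S^2\rangle .$$

Then $\sum_Sg_S=\binom km$, and self-adjointness gives $Y(t)=\binom kmK_m(2t)$.

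A particle $j$ belongs to at most $C$ lists. Indeed, cover the directions around $j$ by finitely many cones of angular diameter below $60^\circ$. Among the particles of one cone that list $j$, the farthest is closer to all the others than to $j$. So each cone contains at most $k$ such particles. By the symmetry of labels, events $E_j$ defined in the same way for each particle therefore satisfy

$$\sum_j\Pr\big(j\in L_1(t),\,E_j\big)\le C\Pr(E_1). \tag{14}$$

Next we use the forward–backward decomposition of Lyons and Zheng [12]. The reversed path $X_{t-s}$ solves (1) with another Brownian motion $\hat\omega$. Subtracting the two equations cancels the forces:

$$X_s-X_0=(\omega_s-\hat\omega_t+\hat\omega_{t-s})/\sqrt2 . \tag{15}$$

In particular, $\Delta^2(t)\le2dt$.

We also have $\Pr(r_k>R)\le CR^{-d}$. For this, cut the system into boxes of diameter at most $R$, and note that a particle with $r_k>R$ lies in a box holding at most $k$ particles.

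Now take $R^2=C(1+\Delta^2(t))$ with $C$ large. By (14) and Chebyshev's inequality, the following hold together with probability at least $1/2$: $r_k\le R$ at time $t$, and neither particle 1 nor any member of $L_1(t)$ has moved farther than $R$. In that event all members of $L_1(t)$ started within $3R$ of particle 1.

Let $\mathcal S(X)$ be the family of $m$-sets within $3R$ of particle 1. Covering the system by boxes of side of order $R$ and using the moment bounds on $n_A$ gives $\langle|\mathcal S|\rangle\le C\min(R^{md},N^m)$. By Cauchy–Schwarz, $1/4\le\langle\sum_{S\in\mathcal S}g_S\rangle^2\le\langle|\mathcal S|\rangle Y$. Hence

$$Y(t)\ge c\left[(1+\Delta^2(t))^{-md/2}+N^{-m}\right]. \tag{16}$$

This proves the lower bound in (3).

For the inertial dynamics, $dX=Vdt$ and $dV=-\nabla U\,dt-\gamma V\,dt+\sqrt{2\gamma}\,d\omega$. Time reversal now also flips $V$, and the same subtraction gives $\Delta^2\le2dt/\gamma$. The bound (16) holds with $g_S$ conditioned on $(X_0,V_0)$, and $Y'=-2\gamma\sum_S\langle|\nabla_Vg_S|^2\rangle$.

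By the Gaussian Poincaré inequality, the part of $g_S$ that is odd in $V$ has mean square at most $\langle|\nabla_Vg_S|^2\rangle$. Therefore

$$\tbinom kmK_m(2t)=\sum_S\langle g_S(X,V)\,g_S(X,-V)\rangle\ge Y+Y'/\gamma .$$

Integrating $(e^{\gamma s}Y)'$ over $[t/2,t]$ gives $Y(t)\le\binom km[e^{-\gamma t/2}+\max_{t\le s\le2t}K_m(s)]$. With (16), this proves the inertial statement.

***Moving a particle inside a cavity.*** The upper bound requires control of exchanges between distant particles. A particle moving among frozen neighbors meets unbounded barriers, so we move the neighbors aside.

Fix $p\ge kd$ and put $\varepsilon=\lambda/[2d(2p+d)]$. Constants may now depend on $p$. Since $r^{12}u\to u_0$, there is an integer $M\ge2$ such that

$$u(r')\le u(r)+\tfrac\varepsilon2\,r^{-12}\,\mathbf 1\{r\le1\}+C\qquad\text{whenever }r'\ge(1-1/M)r .$$

Also $u(r')\le u(r)+C$ for $r'\ge r$, because $u$ decreases near the origin.

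Let $x$ be the position of the moving particle and $\zeta$ the positions of the others. For $0\le s\le1$, let $\Phi_{x,s}$ push each particle of $\zeta$ radially away from $x$, from distance $\varrho$ to

$$\tilde\varrho=\varrho+s(1-\varrho/M)_+ .$$

Radial maps of this kind have been used to compute cavity free energies [13]. This one is injective and acts only inside the ball of radius $M$ around $x$, which it maps into itself.

The map multiplies every distance by at least $1-1/M$. This follows from $d\tilde\varrho/d\varrho\ge1-1/M$, from $\tilde\varrho\ge\varrho$, and from the identity $|y-y'|^2=(\varrho-\varrho')^2+\varrho\varrho'|e-e'|^2$, where $e,e'$ are the directions from $x$. At $s=1$ the particle at $x$ interacts with no other particle.

Let the window $Q(x)$ be the cube of cells extending $M+1$ cells beyond the cell of $x$. Put

$$n=n_{Q(x)}(\zeta),\qquad F(x)=e^{\varepsilon H_{Q(x)}(\zeta)},\qquad b(x)=\min\{1,\operatorname{dist}(x,\zeta)\}.$$

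Every pair whose energy changes lies in $Q(x)$. Hence both $U(x,\Phi_{x,s}\zeta)-U(x,\zeta)$ and $U(x,\Phi_{x,1}\zeta)-U(\zeta)$ are at most $\frac\varepsilon2H_{Q(x)}+Cn^2$.

The Jacobian $J_s$ of $\zeta\mapsto\Phi_{x,s}\zeta$ is a product of factors $(d\tilde\varrho/d\varrho)(\tilde\varrho/\varrho)^{d-1}$. Thus $J_s\ge2^{-n}$. Since $d\ge2$, the particle nearest to $x$ gives $J_1\ge2^{-n}/b$.

For a smooth function $g$ of the configuration, define

$$G(x)=g(x,\Phi_{x,1}\zeta),\qquad D_s=J_s\,\big(|\nabla g|^2e^{-U}\big)(x,\Phi_{x,s}\zeta),$$

where $\nabla$ is the gradient in all $N$ positions. The chain rule gives $|\partial_sg(x,\Phi_{x,s}\zeta)|^2\le n|\nabla g|^2$ and $|\nabla_xG|^2\le C(1+n)b^{-2}|\nabla g|^2$. By (7), any factor $e^{Cn^2}$ is at most $C'F^{1/2}$. Combining these bounds,

$$e^{-U(x,\zeta)}\big(g(x,\zeta)-G(x)\big)^2\le CF\int_0^1D_s\,ds,\qquad e^{-U(\zeta)}|\nabla_xG|^2\le C\,\frac Fb\,D_1 . \tag{17}$$

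Likewise, $1+n\le CF$ and $\nu(x):=e^{-W(x|\zeta)}\le CF(x)$.

Now cut the system into boxes $B$ of cells with sides between $r$ and $2r$. Here $r$ is an integer with $r_0\le r\le\Lambda$, and $r_0$ is a large constant. Let $B^+$ be the union of the windows of $B$. Call a configuration *regular* in $B$ if

$$\max_BF\le\Gamma r,\qquad\int_BF^{2d}\le\Gamma r^d .$$

Regularity implies $n_{B^+}\le Cr^d$, and it survives the removal of particles. Call $B$ *good* if the full configuration is regular in $B$ and $n_B\ge\delta r^d$. For a large constant $\Gamma$,

$$\Pr(B\text{ is not good})\le Cr^{-2p}. \tag{18}$$

To prove (18), let $y_q$ be the value of $F^{2d}$ on cell $q$. By (10), $\langle y_q^{2p+d}\rangle\le C$, so $\Pr(\max_qy_q>r)\le Cr^{-2p}$.

Split the cells of $B$ into a bounded number of classes, each with disjoint windows. For any $l$ distinct cells of one class, (10) gives $\langle\prod y_q\rangle\le C^l$. Since $e^y\le1+2y$ on $[0,1]$, each class satisfies

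$$\Big\langle\mathbf 1\{\max y_q\le r\}\,e^{\sum y_q/r}\Big\rangle\le\Big\langle\prod(1+2y_q/r)\Big\rangle\le(1+2C/r)^{|B|}\le e^{C'r^{d-1}} .$$

Markov's inequality and (12) now give (18).

Let $\zeta$ be regular, and let $\bar G$ be the volume average of $G$ over $B$. Define exponents by $2/\alpha=1+3/(2d)$ and $1/\alpha^*=1/\alpha-1/d$. The function $G$ is bounded, and its gradient is $O(1/b)$ near the finitely many points of $\zeta$. Since $1<\alpha<2$, it lies in the Sobolev space $W^{1,\alpha}(B)$.

The Sobolev–Poincaré inequality $\|G-\bar G\|_{\alpha^*}\le C\|\nabla_xG\|_\alpha$ holds on $B$ with a constant independent of $r$. Applying Hölder's inequality before and after it, as is done for random conductances [14], gives

$$\int_B(G-\bar G)^2\nu\le C\,\|\nu\|_{2d}\,\|F/b\|_{2d/3}\int_B\frac bF|\nabla_xG|^2 .$$

Regularity gives $\|\nu\|_{2d}\le Cr^{1/2}$. The integral of $b^{-2d/3}$ over a cell is at most $C(1+n)\le C'F$, so regularity also gives $\|F/b\|_{2d/3}\le Cr^{3/2}$. With (17) and $\max F\le\Gamma r$, we obtain

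$$\int_B\big(g(x,\zeta)-\bar G\big)^2e^{-U(x,\zeta)}dx\le Cr^2\int_B\Big(D_1+\int_0^1D_s\,ds\Big)dx . \tag{19}$$

***Exchanging two particles.*** Let $g^{ij}$ be $g$ with the positions of particles $i$ and $j$ interchanged. We claim that

$$\Big\langle\mathbf 1\{B\text{ good};\,x_i,x_j\in B\}\,(g-g^{ij})^2\Big\rangle\le Cr^2\Big\langle\mathbf 1\{x_i,x_j\in B^+;\,n_{B^+}\le Cr^d\}\,|\nabla g|^2\Big\rangle . \tag{20}$$

Write $g(x,y)$ for the value at $x_i=x$, $x_j=y$, and let $\xi$ denote the other positions. Insert an auxiliary particle at a point $w\in B$ where (8) holds. This raises $U$ and each $H_Q$ by at most a constant, so the configuration stays regular with a larger constant $\Gamma'$. The Boltzmann weight on the left of (20) is therefore at most

$$Cr^{-d}\int_Bdw\;\mathbf 1\{(x,y,w,\xi)\text{ is }\Gamma'\text{-regular}\}\;e^{-U(x,y,w,\xi)} .$$

The integrand is symmetric in $x,y,w$. Split the exchange into three single moves:

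$$g(x,y)-g(y,x)=[g(x,y)-g(w,y)]+[g(w,y)-g(w,x)]+[g(w,x)-g(y,x)].$$

In the first move the environment $\zeta=(y,\xi)$ is $\Gamma'$-regular. Since $u$ is bounded below, $e^{-U(x,y,w,\xi)}\le Ce^{-U(\zeta)}\nu(x)\nu(w)$. Subtract $\bar G$ from both values of $g$ and use $\int_B\nu\le Cr^d$, which cancels the factor $r^{-d}$. What remains is bounded by (19).

Now integrate over $\zeta$ and, at fixed $x$ and $s$, change variables to $\Phi_{x,s}\zeta$. The Jacobian is already contained in $D_s$, and no particle enters or leaves $B^+$. The result is at most the right side of (20). The other two moves are treated identically. This proves (20) for smooth $g$, and by closure for all $g$ in the domain of the form $\langle|\nabla g|^2\rangle$.

***The upper bound in Theorem 1.*** We follow Nash's strategy [15] of comparing a function with its averages over boxes, which also underlies [6].

Fix $X$, and group the sets $S$ into classes according to how many members they have in each box. A class that involves only good boxes contains at least $cr^{md}$ sets. If $\bar g$ is the mean of $g_S$ over such a class, then

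$$\sum_S(g_S-\bar g)^2\le Cr^{-d}\sum_S\sum_{i\in S}\sum_j\big(g_S-g_{S-i+j}\big)^2 .$$

Here $S$ runs over the class, and $j\notin S\cup\{1\}$ runs over the box of $i$.

To verify this, choose $S$ uniformly and order it at random. Swap its entries in turn, each with a uniformly chosen label from the same box, excluding label 1 and the entries already fixed. Every intermediate set is uniform in the class, and the final set is independent of $S$. Each step makes a given replacement with probability at most $Cr^{-d}$. Cauchy–Schwarz over the $m$ steps gives the inequality.

By the symmetry of labels, $g_{S-i+j}=g_S^{ij}$, so (20) applies. On its right side, the sum over $B$ and $j$ has at most $Cr^d$ nonzero terms.

For sets that meet a box which is not good, use $g_S^2\le g_S$. By (14) and (18), their total contribution to $Y$ is at most

$$\frac CN\sum_B\langle n_B^2\rangle^{1/2}\Pr(B\text{ is not good})^{1/2}\le Cr^{-p}.$$

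Adding the variances, the class means and this remainder, we find

$$Y\le Cr^2\sum_S\langle|\nabla g_S|^2\rangle+Cr^{-md}\Big\langle\Big(\sum_Sg_S\Big)^2\Big\rangle+Cr^{-p}. \tag{21}$$

Since $\sum_Sg_S=\binom km$ and $p\ge md$, this reads $Y'\le-cr^{-2}(Y-Cr^{-md})$. For a large constant $C_1$, it follows that

$$Y(t+C_1r^2)\le2^{-md-1}Y(t)+Cr^{-md}.$$

Apply this successively with $r=r_0,2r_0,4r_0,\ldots\le\Lambda$. Induction gives $Y(t)\le Cr^{-md}$ for $t\ge2C_1r^2$, which is the upper bound in (3). Comparing it with (16) gives $1+\Delta^2(t)\ge ct$ for $1\le t\le\Lambda^2$. Theorem 1 is proved.

***Proof of Theorem 2.*** The mechanism is the classical recrossing of a boundary by Brownian motion, familiar from short-time heat loss [16]. In this proof constants may depend on $N$.

The list can change only when the gap $h=r_{k+1}-r_k$, a Lipschitz function of $X$, vanishes. Use polar coordinates about particle 1 for the $(k+1)$-th neighbor. The Gibbs density is bounded and continuous, so $\Pr(h<\delta)\le C\delta$.

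For the same reason, the equilibrium measure restricted to $h\le a\sqrt t$ and divided by $\sqrt t$ has a limit as $t\to0$. The limit is the product of Lebesgue measure in $h/\sqrt t\in[0,a]$ and a finite, nonzero measure on tied configurations.

Almost every tied configuration has a single tie and smooth forces nearby. There the drift contributes $O(t)$. After diffusive rescaling, the signed difference of the two distances becomes a Brownian motion with variance $2v^2$ per unit time. Here

$$v^2=1+1+|e_k-e_{k+1}|^2=4-2\cos\vartheta$$

is its squared gradient, and $e_k,e_{k+1}$ are the bond directions.

Starting points with $h>a\sqrt t$ are negligible. Let $\mu$ and $\hat\mu$ be the maxima of $|\omega|$ and $|\hat\omega|$ on $[0,t]$. If the gap closes, (15) bounds both $h(X_0)$ and $h(X_t)$ by $C\max(\mu,\hat\mu)$. Now $\mu$ is independent of $X_0$, and $\hat\mu$ is independent of $X_t$. These starting points therefore contribute at most $C\langle\mu\,\mathbf 1\{\mu>ca\sqrt t\}\rangle$. This is $\sqrt t$ times a factor that vanishes as $a\to\infty$.

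Integrated over the initial gap, the probability that the limiting Brownian motion is negative at time $t$ is $v\sqrt{t/\pi}$. By reflection, the probability that it has touched zero is twice this. Thus $1-K\sim\sigma\sqrt{t/\pi}$ and $1-P\sim2\sigma\sqrt{t/\pi}$.

By the spectral theorem for the absorbed semigroup, $P$ is a positive mixture of exponentials. Its derivatives are therefore monotone, and the asymptotic form may be differentiated twice. With (2), this gives (4).

***Proof of Theorem 3.*** Take $m=k$, and replace $g_S(X)$ by the smaller probability that the list equals $S$ throughout $[0,t]$. The derivation of (21) still applies, now with $Y=P(2t)$.

For each $X$ at most one $g_S$ is nonzero. The middle term of (21) is then $Cr^{-kd}Y$, and it can be absorbed on the left. Hence $P(2t)\le e^{-ct/r^2}+Cr^{-p}$. Taking $r\approx\min(t^{1/4},\Lambda)$ proves (5), since $p$ is arbitrary.

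For (6), we isolate a particle and its neighbors in a depleted region. The logarithmic profile is borrowed from the problem of a target surviving among diffusing particles [17].

Let $d=2$, take a large $\ell\le\Lambda/4$, and put $R=\sqrt\ell$. Let $\varphi(y)$ equal $0$ for $|y|\le4R$, equal $1$ for $|y|\ge\ell$, and equal $\ln(|y|/4R)/\ln(\ell/4R)$ in between. Define

$$\psi=\prod_{i\le k+1}(1-|x_i|/R)_+\prod_{j>k+1}\varphi(x_j).$$

On the support of $\psi$, the list of particle 1 is $S=\{2,\dots,k+1\}$, and the two groups of particles do not interact. The energy of the inner group is bounded below and vanishes on most of its range. With $N'=N-k-1$, the weighted static estimates give

$$\frac{\langle|\nabla\psi|^2\rangle}{\langle\psi^2\rangle}\le\frac C{R^2}+\frac{Z^\varphi_{N'-1}}{Z^\varphi_{N'}}\int|\nabla\varphi|^2\left\langle e^{-W(y|\cdot)}\right\rangle^\varphi_{N'-1}dy\le\frac C{\ln\ell}.$$

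By (13) and $Z_N\le CZ_{N'}$, we also have $\langle\psi^2\rangle\ge cN^{-k-1}e^{-C\ell^2}$.

Let $T_t$ be the semigroup absorbed when the list ceases to be $S$. Since $0\le\psi\le1$, the probability of starting in the support of $\psi$ and keeping the list is at least $\langle\psi\,T_t\psi\rangle$. By the spectral theorem and Jensen's inequality, this is at least $\langle\psi^2\rangle e^{-Ct/\ln\ell}$.

Sum over the $\binom{N-1}k$ possible lists and over $cN/\ell$ disjoint positions of the inner disc. These events are disjoint, so

$$P(t)\ge c\,\ell^{-1}\exp\left(-C\ell^2-Ct/\ln\ell\right).$$

The choice $\ell=\min(t^{1/4},\Lambda/4)$ proves (6).

For Brownian dynamics, these results settle the question of [4] about singularities in $K$ and in the power-law window. The constants in (3) are uniform across the percolation band. Thus the tail exponent does not change there, and the time at which $K$ falls to $1/e$ stays bounded as $N\to\infty$. If $f(\tau)\ge c\tau^{-\beta_W}$ held up to a cutoff $\tau_{Wc}$ that diverged with $N$, then (2) would give $P(t)\ge c't^{2-\beta_W}$ at all large $t$ in that limit. This contradicts (5).

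A power law in the lifetimes is also not, by itself, evidence of feedback from crystallites, because (4) holds even in a dilute gas. The exponents $1/2$ and $3/2$ in (4) match the smallest values fitted in [4]. Those fits, however, concern inertial dynamics at intermediate times, and we do not claim to derive them.

Three limitations remain. First, the constants are not estimated numerically, so a stretched exponential may still describe a long intermediate window. The most accessible test of (3) is the $1/t$ tail of $K_1$ in *2D*. Second, for inertial dynamics we prove only the lower bound, and only with a Langevin thermostat. Third, the exact decay of $P$ between (5) and (6) is open.

Conclusion:

- In Brownian Lennard-Jones and soft-core liquids, the probability of finding $m$ former neighbors again is of order $t^{-md/2}+N^{-m}$ at every temperature and density. In a large *2D* system with six-member lists, $K(t)\asymp t^{-6}$. A stretched exponential cannot be the long-time law, either for this dynamics or for Langevin-thermostatted molecular dynamics.
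- Short lifetimes follow a $\tau^{-3/2}$ law whose amplitude is a static average. The power-law window stays finite in the infinite system, including at percolation. In *2D*, $P(t)$ still decays more slowly than any exponential in that limit, and its longest decay time grows at least as $\ln N$.
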